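\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CAP}{\mathcal C^{\mathrm{AP}}}

\begin{document}

\title{An Elementary Proof of the Capacity Lower Bound for Bandlimited Optical Intensity Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou and Zhang proved that the bandlimited optical intensity channel with Gaussian noise and an average power constraint has capacity at least $W\log(1+\SNR^2/(2\pi e))$. Their proof rests on Shannon's formula for the entropy gain of a linear filter and on the vector entropy power inequality. We give a proof that needs neither. Each transmitted pulse is the square of a combination of two adjacent sinc functions. The value and the slope of the waveform at one instant then reveal one two-dimensional symbol, once the previous symbol is known. The bound follows from the chain rule and the maximum entropy property of the Gaussian distribution. The proof gives the stronger bound $W\log(1+\SNR^2/15)$ at every SNR, and it lowers the high-SNR gap to the known upper bound from 4.34 dB to 3.32 dB.
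\end{abstract}

\section{Introduction}

\subsection{Background and Related Work}

\IEEEPARstart{A}{n} optical intensity signal is nonnegative, and its cost is its mean. Under a bandwidth limit, nonnegative Nyquist samples need not interpolate to a nonnegative waveform. Achievability results for the discrete-time channel \cite{LMW09} therefore do not transfer to the bandlimited optical intensity channel (BLOIC), whose capacity was studied by Hranilovic and Kschischang \cite{HK04}.

Zhou and Zhang \cite{ZZ17} determined the high-SNR capacity of the BLOIC up to a finite gap. Following Shannon \cite{Sh48} and Shamai \cite{Sh88}, they used pulse amplitude modulation (PAM) at the Nyquist rate with a squared sinc pulse. Wang, Zhou, and Zhang \cite{WZZ18} improved the constant by optimizing the pulse numerically. Both papers evaluate the entropy rate of a filtered process, by Shannon's formula or Szeg\H{o}'s theorem, and then apply the entropy power inequality (EPI). Spectral factorization gives another route to PAM bounds of this kind \cite{SOW91}.

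A geometric approach is due to Haghighatshoar, Jung, and Caire \cite{HJC16}. For a multicarrier model, they bound the volume of the set of nonnegative signals using Schoenberg's volume formula, the Rogers--Shephard inequality, and Kuperberg's bound on the Mahler volume.

\subsection{Channel Model and Motivation}

The channel is
\begin{equation}
Y(t)=X(t)+Z(t),\qquad X(t)\ge0,
\end{equation}
where $X(t)$ is bandlimited to $[-W,W]$. The Nyquist samples of the noise $Z(t)$ are independent of the input, and are independent and identically distributed (i.i.d.) Gaussian with mean zero and variance $\sigma^2=N_0W$. The average power (AP) constraint is
\begin{equation}\label{AP}
\lim_{T\to\infty}\frac1{2T}\,\E\int_{-T}^{T}X(t)\,\mathrm dt\le\mathcal E,
\end{equation}
and $\SNR=\mathcal E/\sigma$. Let $\mathbf X_N$ and $\mathbf Y_N$ collect the Nyquist samples with indices $-N,\dots,N$. As in \cite{ZZ17}, the information rate of an input ensemble is
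\begin{equation}\label{rate}
\mathcal R=2W\lim_{N\to\infty}\frac{I(\mathbf X_N;\mathbf Y_N)}{2N+1},
\end{equation}
and the capacity $\CAP$ is the supremum of $\mathcal R$ over admissible ensembles.

The main theorem of Zhou and Zhang \cite[Theorem 1]{ZZ17} states that, for every density $p_X$ on $[0,\infty)$ with mean $\mathcal E$ and differential entropy $h(X)$,
\begin{equation}\label{target}
\CAP\ge W\log\left(1+\frac{\exp(2h(X))}{2\pi e^3N_0W}\right).
\end{equation}
Since $h(X)\le\log(e\mathcal E)$, with equality for the exponential density, this family of bounds is equivalent to its strongest member \cite[Corollary 1]{ZZ17}:
\begin{equation}\label{target2}
\CAP\ge W\log\left(1+\frac{\SNR^2}{2\pi e}\right).
\end{equation}

The two deep tools in the known proof have separate roles. The entropy gain formula handles intersymbol interference (ISI), which is infinite and two-sided for the squared sinc pulse at the Nyquist rate. The EPI supplies the ``$1+$'' inside the logarithm.

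\subsection{Our Contribution}

We prove (\ref{target2}), and hence (\ref{target}), with an ensemble for which neither tool is needed. Its ISI comes from the previous symbol alone and can be subtracted. The resulting constant is large enough that switching symbols off at random supplies the ``$1+$''. Besides the sampling theorem, we use only the chain rule, data processing, and the fact that a Gaussian maximizes entropy for a given second moment \cite{CT06}.

Several ingredients have precedents. Squared sinc pulses at half the Nyquist rate appear in \cite{H07}. Sampling a signal and its derivative at that rate is classical \cite{JF56}. Describing nonnegative signals by squares goes back to Fej\'er and Riesz, and is used in semidefinite form in \cite{HJC16}. Cross terms between adjacent pulses carry information in the direct-detection scheme of \cite{SF20}. The decision feedback step is standard \cite{SOW91}, as is on-off signaling at low SNR \cite{LMW09}. Our symbol density is a stationary analogue of the bidiagonal matrix models of \cite{DE02}. We have not found the ensemble below, or this proof, in the literature.

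Section II contains the construction and the results, Section III compares them with earlier bounds, and Section IV discusses their scope. Logarithms are natural, and $\sinc t=\sin(\pi t)/(\pi t)$.

\section{Methods and Results}

\subsection{Preliminaries and Basic Methods}

We measure time in units of $1/W$. The band is then $[-1,1]$, and the Nyquist instants are $j/2$, $j\in\mathbb Z$. The functions $s_k(t)=\sinc(t-k)$ are orthonormal, are bandlimited to $[-\frac12,\frac12]$, and satisfy $\sum_k s_k(t)^2=1$.

A \emph{symbol} $S=(A,B)$ is either zero or a point of $(0,\infty)\times\mathbb R$. Write it as
\begin{equation}
(A,B)=(U^2,\,2UV),\qquad U\ge0,
\end{equation}
with $U=V=0$ for the zero symbol. Its \emph{cost} is $Q=U^2+V^2$, which for a nonzero symbol equals
\begin{equation}
Q(A,B)=A+\frac{B^2}{4A}.
\end{equation}
Given i.i.d.\ symbols $S_k$, we transmit
\begin{equation}\label{X}
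X(t)=\sum_{k\in\mathbb Z}P_k(t),\quad P_k=\big(U_ks_k+V_ks_{k+1}\big)^2.
\end{equation}
Each pulse $P_k$ is nonnegative, is bandlimited to $[-1,1]$, and has integral $Q_k$. Since $\sinc'(0)=0$ and $\sinc'(\pm1)=\mp1$, its value and slope at an integer $m$ are
\begin{equation}\label{values}
\big(P_k(m),P_k'(m)\big)=
\begin{cases}
(A_k,\,B_k),&m=k,\\
(V_k^2,\,-B_k),&m=k+1,\\
(0,\,0),&\text{otherwise.}
\end{cases}
\end{equation}
Thus the value and slope of $X$ at time $k$ equal $S_k$ plus a function of $S_{k-1}$. This is the idea of the proof.

Definition (\ref{rate}) refers to Nyquist samples, so we must compute the slope from them. If $f$ has finite energy and is bandlimited to $[-1,1]$, differentiating its sampling series $\sum_jf(j/2)\sinc(2t-j)$ gives
\begin{equation}\label{diff}
f'(0)=\sum_j w_jf(j/2),\quad w_j=\frac{2(-1)^{j+1}}{j},\quad w_0=0.
\end{equation}
Note that $\sum_jw_j^2=4\pi^2/3$. The following lemma confirms that the infinite sum (\ref{X}) behaves like its terms.

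\emph{Lemma 1}: If $\E[Q_0^2]<\infty$, then $X(t)$ is nonnegative, is bandlimited to $[-1,1]$, and has average power $\E[Q_0]$. Moreover,
\begin{equation}\label{eps}
\varepsilon_L\triangleq B_0-B_{-1}-\sum_{|j|\le L}w_jX(j/2)
\end{equation}
satisfies $\E[\varepsilon_L^2]\to0$ as $L\to\infty$.

\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\subsection{Capacity Lower Bounds}

\emph{Lemma 2}: Let $p$ be a density on $(0,\infty)\times\mathbb R$ with finite entropy $h(p)$ and $\E_p[Q^2]<\infty$. Let each symbol be drawn from $p$ with probability $\theta\in(0,1]$, and be zero otherwise. Then the ensemble (\ref{X}) has information rate
\begin{equation}\label{key}
\mathcal R\ge\theta W\left(h(p)-\log\frac{4\pi^2e\,\sigma^2}{\sqrt3}\right).
\end{equation}

\begin{IEEEproof}
The limit in (\ref{rate}) exists because the output pairs $(Y(k),Y(k+\frac12))$ form a stationary sequence. Fix $L$, and let $O_k$ consist of $S_{k-1}$ and the samples $Y(k+j/2)$, $|j|\le L$. For $N=2n+L$, data processing, the chain rule for independent symbols, and stationarity give
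\begin{align*}
I(\mathbf X_N;\mathbf Y_N)&\ge I(S_{-n},\dots,S_n;\mathbf Y_N)\\
&=\sum_{k=-n}^{n}I(S_k;\mathbf Y_N,S_{-n},\dots,S_{k-1})\\
&\ge 2n\,I(S_0;O_0).
\end{align*}
Hence $\mathcal R\ge W\,I(S_0;O_0)$.

From $O_0$ we form the estimate $\hat S=(\hat A,\hat B)$, where, by (\ref{values}) and (\ref{eps}),
\begin{align*}
\hat A&=Y(0)-V_{-1}^2=A_0+Z(0),\\
\hat B&=B_{-1}+\sum_{|j|\le L}w_jY(j/2)\\
&=B_0-\varepsilon_L+\sum_{|j|\le L}w_jZ(j/2).
\end{align*}
Let $F$ be the event $S_0\ne0$, which has probability $\theta$. Given $F$, the two estimation errors have second moments $\sigma^2$ and at most
\[
d_L=\frac{4\pi^2}{3}\sigma^2+\frac{\E[\varepsilon_L^2]}{\theta}.
\]
Since $S_0$ determines whether $F$ occurs,
\begin{align*}
I(S_0;O_0)&\ge\theta\,I(S_0;O_0\mid F)\\
&\ge\theta\big(h(p)-h(S_0-\hat S\mid F)\big)\\
&\ge\theta\big(h(p)-\log(2\pi e\,\sigma\sqrt{d_L})\big).
\end{align*}
The last step applies the Gaussian entropy bound to each coordinate. Let $L\to\infty$ and use Lemma 1.
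\end{IEEEproof}

Taking $p\propto e^{-\lambda Q}$ and optimizing $\theta$ gives the main result.

\emph{Theorem 1}: Let $\eta=\sqrt3\,e/(16\pi)=0.0936\ldots$ and $z=\sqrt\eta\,\SNR$. Then
\begin{equation}\label{main}
\CAP\ge
\begin{cases}
2W\log z,&z\ge e,\\
2Wz/e,&0<z\le e.
\end{cases}
\end{equation}

\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\emph{Corollary 1}: At every SNR,
\begin{equation}\label{cor}
\CAP\ge W\log\left(1+\frac{\SNR^2}{15}\right).
\end{equation}
Since $15<2\pi e$, both (\ref{target2}) and (\ref{target}) hold.

\begin{IEEEproof}
Let $\kappa=(2+8/\sqrt6)/e^2=0.7126\ldots$, so that $\kappa\eta>1/15$. It suffices to show that (\ref{main}) is at least $W\log(1+\kappa z^2)$. If $z\ge e$, then $z^2\ge1+\kappa z^2$, because $\kappa<1-e^{-2}$. If $z\le e$, put $y=2z/e$. Since $y+y^3/6\ge2y^2/\sqrt6$,
\[
e^y\ge1+y+\frac{y^2}2+\frac{y^3}6\ge1+\Big(\frac12+\frac2{\sqrt6}\Big)y^2=1+\kappa z^2.
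\]
\end{IEEEproof}

\section{Comparisons of Bounds}

At high SNR, each bound in Table I has the form $W\log(c\,\SNR^2)+o(1)$. The gap of a lower bound is $5\log_{10}(e/(2\pi c))$ dB, measured from the upper bound
\[
\CAP\le W\log\Big(\frac e{2\pi}(\SNR+2)^2\Big)
\]
of \cite[Theorem 7]{ZZ17}. That upper bound is quoted only for this comparison. Corollary 1 improves on the three earlier constants in the table at every SNR, since $1/15>0.06606$.

\begin{table}[h]
\renewcommand\arraystretch{1.3}
\centering
\caption{High-SNR Constants Under the AP Constraint}
\begin{tabular}{l|l|l}
\hline
\textbf{Bound}&$c$&\textbf{Gap}\\\hline
Zhou and Zhang \cite{ZZ17}&$1/(2\pi e)\approx0.0585$&4.34 dB\\
\cite{HJC16}, as evaluated in \cite{WZZ18}&$1/16$&4.20 dB\\
Wang, Zhou, and Zhang \cite{WZZ18}&$0.06606$&4.08 dB\\
Theorem 1&$\sqrt3\,e/(16\pi)\approx0.0937$&3.32 dB\\\hline
\end{tabular}
\end{table}

\section{Discussion}

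We have proved the capacity statement (\ref{target}) in full, under the definitions of \cite{ZZ17}. Because the ensemble is different, the proof makes no claim about the information rate of Nyquist-rate PAM itself.

Peak constraints are the subject of separate results \cite[Theorems 2 and 3]{ZZ17}. Lemma 2 also recovers their optimal pre-log factor. Take $\theta=1$, and let $p$ be uniform on the ellipse $\{Q\le q\}$, whose area is $\pi q^2/2$. The average power is at most $q$, and $0\le X(t)\le2q$ by (\ref{dom}) below. Lemma 2 gives
\[
\mathcal R\ge W\log\frac{\sqrt3\,q^2}{8\pi e\,\sigma^2}.
\]
The choice $q=\mathcal A/2$ meets a peak limit $\mathcal A$. The choice $q=\min\{1,r/2\}\,\mathcal E$ meets (\ref{AP}) together with a peak limit $r\mathcal E$. These two bounds are weaker than the best ones in \cite{ZZ17}, and we do not reprove the pulse-dependent constants given there.

\appendices

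\section{Proof of Lemma 1}

Put $m_k=s_k^2+s_{k+1}^2$. The Cauchy--Schwarz inequality and the identity $\sum_ks_k^2=1$ give
\begin{equation}\label{dom}
0\le P_k\le Q_km_k,\quad \sum_km_k(t)=2,\quad \sum_jm_k(j/2)=4,
\end{equation}
where the last sum is split into even and odd $j$.

By (\ref{dom}), both $\sum_kQ_k/(1+k^2)$ and $\int X(t)(1+t^2)^{-1}\mathrm dt$ have finite expectation. So, almost surely, the series (\ref{X}) converges locally uniformly and as a tempered distribution. Its sum is therefore nonnegative and bandlimited to $[-1,1]$. The mean $\E[X(t)]$ has period one, and its integral over a period is $\E\int P_0=\E[Q_0]$. This is the average power.

By (\ref{values}) and (\ref{diff}), $\varepsilon_L=\sum_kD_k$, where
\[
D_k=P_k'(0)-\sum_{|j|\le L}w_jP_k(j/2)=\sum_{|j|>L}w_jP_k(j/2).
\]
The $D_k$ are independent, and the first expression shows that $\sum_k\E|D_k|<\infty$. Also $\E[\varepsilon_L]=0$, because $\E[B_0]=\E[B_{-1}]$, $w_{-j}=-w_j$, and $\E[X(-j/2)]=\E[X(j/2)]$ by periodicity. Cauchy--Schwarz and (\ref{dom}) give
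\[
D_k^2\le4Q_k^2\sum_{|j|>L}w_j^2\,m_k(j/2).
\]
Therefore
\[
\E[\varepsilon_L^2]=\sum_k\operatorname{Var}(D_k)\le8\,\E[Q_0^2]\sum_{|j|>L}w_j^2\longrightarrow0.
\]

\section{Proof of Theorem 1}

For $\lambda>0$, integrating first over $b$ gives
\[
\int_0^\infty\!\!\int_{\mathbb R}e^{-\lambda Q(a,b)}\,\mathrm db\,\mathrm da
=\int_0^\infty 2\sqrt{\frac{\pi a}{\lambda}}\,e^{-\lambda a}\,\mathrm da=\frac{\pi}{\lambda^2}.
\]
Hence $p=(\lambda^2/\pi)e^{-\lambda Q}$ is a density. Differentiating the identity in $\lambda$ gives $\E_p[Q]=2/\lambda$ and $\E_p[Q^2]=6/\lambda^2$. It follows that
\[
h(p)=\log\frac{\pi}{\lambda^2}+\lambda\,\E_p[Q]=\log\frac{\pi e^2}{\lambda^2}.
\]
Take $\lambda=2\theta/\mathcal E$ in the ensemble of Lemma 2. By Lemma 1 the ensemble is admissible, with average power $\theta\,\E_p[Q]=\mathcal E$. By (\ref{key}),
\[
\CAP\ge\theta W\log\frac{\sqrt3\,e\,\mathcal E^2}{16\pi\,\theta^2\sigma^2}=2\theta W\log\frac z\theta.
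\]
The choice $\theta=\min\{1,z/e\}$ gives (\ref{main}).

\end{document}
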